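\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\conn}{\longleftrightarrow}
\newcommand{\qs}{q^{\mathrm{s}}}

\begin{document}
\title{A Harris--Kesten theorem for the long-range voter model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the percolation threshold of the stationary long-range voter model in the plane. Place a voter on each edge of $\Z^2$, and suppose the voting kernel has the symmetries of the square, decays at least like some power of the distance, and is bounded below by $c|x|^{-2-\beta}$ with $\beta<2$. We prove that the equilibrium of density $\alpha$ percolates if and only if $\alpha>1/2$, and that for $\alpha<1/2$ connection probabilities decay stretched-exponentially beyond a scale polynomial in $(1/2-\alpha)^{-1}$. In dimension $d\ge3$ we show that the phase transition is non-trivial whenever $\beta<\min\{2,d/2\}$. Both results come from comparing the equilibrium, after a small change of density, with a noisy voter model of finite range.
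\end{abstract}
\maketitle

\section{Percolation for voter equilibria}

The subject of this paper is the connectivity of the set of voters holding a given opinion when the voter model \cite{cs73,hl75} is in equilibrium. Each voter holds opinion $0$ or $1$, and the voter at $x$ copies the voter at $y$ at rate $q(y-x)$, where $q$ is a symmetric probability kernel. If the random walk with steps $q$ is transient, there is an extremal stationary measure $\mu_\alpha$ for each density $\alpha\in[0,1]$. Its correlations are proportional to the Green's function of the walk, so they are never summable. Percolation under $\mu_\alpha$ has been studied since \cite{ls86,blm87}, and a phase transition was established by R\'ath and Valesin \cite{rv17} for a family of finite-range kernels in dimension $d\ge3$.

\smallskip
In the plane, finite-range kernels are recurrent, so non-trivial equilibria require a long-range kernel. On the other hand the plane is where duality suggests an exact value for the threshold, as in the Harris--Kesten theorem \cite{har60,kes80}. We show that this value is correct. The main tool is a comparison inequality, proved in Section \ref{s:comp}. It is applied to the plane in Section \ref{s:plane} and to higher dimensions in Section \ref{s:high}.

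\subsection{The critical density in the plane}
We consider two settings.
\begin{itemize}
\item For $d=2$, the set $V$ of voters is the set of midpoints of edges of $\Z^2$. It is a translate of the lattice $\Lambda$ generated by $(\frac12,\pm\frac12)$. A configuration $\xi\in\{0,1\}^V$ is a bond percolation configuration on $\Z^2$, with $1$ meaning `open'.
\item For $d\ge3$, $V=\Lambda=\Z^d$, and $\xi$ is a site percolation configuration.
\end{itemize}
Throughout, $q$ is a symmetric probability measure on $\Lambda\setminus\{0\}$ such that
\begin{equation}\label{e:q}
c_0|x|^{-d-\beta}\le q(x)\le C_0|x|^{-\theta},\qquad x\in\Lambda\setminus\{0\},
\end{equation}
for some $\beta\in(0,2)$ and $c_0,C_0,\theta>0$. The lower bound makes the walk transient (see \eqref{e:heat}). The upper bound is mild, since $\theta$ may be arbitrarily small.

\begin{example}\label{ex:kernels}
Condition \eqref{e:q} holds for:
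\begin{enumerate}
\item the power law $q(x)\propto|x|^{-d-\beta}$;
\item the mixture $(1-\eta)q'+\eta q$ of this power law with any symmetric finite-range kernel $q'$, for every $\eta\in(0,1]$;
\item $q(x)\propto|x|^{-d}(\log(2+|x|))^{-2}$, which has no finite positive moment.
\end{enumerate}
\end{example}

The measure $\mu_\alpha$ is the weak limit, as time tends to infinity, of the voter model started from i.i.d.\ Bernoulli($\alpha$) opinions. We use the following standard facts \cite[Chapter V.1 and Theorem II.2.14]{lig85}. The measure $\mu_\alpha$ is invariant and mixing under translations, invariant under the lattice symmetries that preserve $q$, positively associated, and stochastically increasing in $\alpha$. If $\xi$ has law $\mu_\alpha$ then $1-\xi$ has law $\mu_{1-\alpha}$.

\smallskip
Let $B(x,n)=x+[-n,n]^d$ and $B(n)=B(0,n)$, and write $S\conn S'$ if an open path joins $S$ to $S'$. Constants $c,C>0$ may depend on $d$ and $q$, and may change from line to line.

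\begin{theorem}\label{t:plane}
Let $d=2$, and let $q$ satisfy \eqref{e:q} and be invariant under the symmetries of the square. Then $\mu_\alpha$-almost surely there is no infinite open cluster if $\alpha\le1/2$, and exactly one if $\alpha>1/2$.

Moreover there is a $\gamma>0$, depending only on $\theta$, such that for all $\alpha<1/2$ and integers $L\ge1$,
\begin{equation}\label{e:plane}
\mu_\alpha[0\conn\partial B(L)]\le CL^2\exp\big(-c(\tfrac12-\alpha)^2L^{\gamma(2-\beta)}\big).
\end{equation}
\end{theorem}

\begin{remark}
Since $\beta$ may be arbitrarily close to $2$, the theorem covers equilibria whose correlations decay like an arbitrarily small power of the distance.
\end{remark}

\begin{remark}\label{r:nu}
For the power-law kernel one can take $\theta=2$, so that $\gamma$ is universal. Then \eqref{e:plane} is small as soon as $L$ exceeds $(\frac12-\alpha)^{-2/(\gamma(2-\beta))}$ by a logarithmic factor. For $\beta>1/2$, the extended Harris criterion \cite{wei84} predicts a correlation length exponent $2/(2-\beta)$. Our bound on the exponent exceeds this prediction by the universal factor $1/\gamma$.
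\end{remark}

\subsection{Higher dimensions}
For $d\ge3$, let $\alpha_c$ be the infimum of those $\alpha$ for which $\mu_\alpha$ has an infinite nearest-neighbour open cluster with positive probability. A \emph{$*$-path} is a path whose consecutive sites are at $\ell^\infty$-distance one.

\begin{theorem}\label{t:high}
Let $d\ge3$, and let $q$ satisfy \eqref{e:q} with $\beta<\min\{2,d/2\}$. Then $0<\alpha_c<1$. Moreover, for all sufficiently small $\alpha>0$,
\[\mu_\alpha\big[\text{an open $*$-path joins $0$ to $\partial B(L)$}\big]\le Ce^{-cL^c},\qquad L\ge1.\]
\end{theorem}

\begin{remark}
By Example \ref{ex:kernels}(2), the nearest-neighbour kernel on $\Z^3$ has arbitrarily small perturbations for which the transition is non-trivial. Our bounds are not uniform in the perturbation, and we do not settle the nearest-neighbour case left open in \cite{rv17}.
\end{remark}

\subsection{Comparison with a noisy voter model}\label{s:noisy}
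A voter who copies from far away samples a spatial average of the opinions, and in equilibrium this average is close to $\alpha$. Long jumps should therefore act like independent noise. To make this precise, fix $r\ge1$ and split the kernel as
\begin{equation}\label{e:split}
q=\qs+\delta w,\qquad \delta w(x)=\min\{q(x),c_0r^{-d-\beta}\},
\end{equation}
where $\delta\in(0,1]$ is chosen so that $w$ is a probability measure. By \eqref{e:q}, the minimum equals $c_0r^{-d-\beta}$ for $0<|x|\le r$. Hence
\begin{equation}\label{e:param}
\delta\ge cr^{-\beta},\qquad \|w\|_\infty\le Cr^{-d},\qquad \qs(x)=0\ \text{ if }\ |x|>Cr^{(d+2)/\theta}.
\end{equation}

In the \emph{noisy voter model} \cite{gm95} with these parameters, the voter at $x$ copies $y$ at rate $\qs(y-x)$, and at rate $\delta$ takes an independent Bernoulli($\alpha$) opinion. Let $\nu_{r,\alpha}$ be its unique stationary measure. Densities below $0$ or above $1$ are read as $0$ or $1$. We write $A\in\sigma(I)$ if the event $A$ depends only on the opinions in $I$.

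\begin{theorem}\label{t:comp}
Assume \eqref{e:q}. For all $r\ge1$, $\alpha\in[0,1]$, $\eps>0$, finite $I\subset V$, and increasing $A\in\sigma(I)$,
\[\nu_{r,\alpha-\eps}[A]-\mathcal E\le\mu_\alpha[A]\le\nu_{r,\alpha+\eps}[A]+\mathcal E,
\qquad \mathcal E=2|I|\exp\Big(-\frac{c\,\eps^2r^{d-\beta}}{\alpha+\eps}\Big).\]
\end{theorem}

\begin{corollary}\label{c:dec}
Assume \eqref{e:q}. There is a $\chi>0$ such that, for all finite $I_1,I_2\subset V$ at $\ell^\infty$-distance at least $D$, increasing $A_i\in\sigma(I_i)$, $\alpha\in[0,1]$ and $\eps\in(0,1]$,
\[\mu_\alpha[A_1\cap A_2]\le\mu_{\alpha+\eps}[A_1]\,\mu_{\alpha+\eps}[A_2]+C|I_1\cup I_2|\,e^{-c\eps^2D^\chi}.\]
\end{corollary}

\subsection{Discussion and related work}

\subsubsection{Voter model percolation}
The closest earlier result is that of R\'ath and Valesin \cite{rv17}. They take $q$ uniform on an $\ell^1$-ball, and prove $0<\alpha_c<1$ if $d\ge5$, or if $d\ge3$ and the ball is large. The threshold converges to that of Bernoulli site percolation as the ball grows \cite{rv17b}, and the voter model with stirring is treated in \cite{assv24}. For simulations on $\Z^3$ see \cite{ml06}. All of these concern finite-range kernels in $d\ge3$. To our knowledge, the threshold has not previously been computed for any voter equilibrium.

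In the plane, Alves and Baldasso \cite{ab22} prove a sharp threshold for the nearest-neighbour model run for a \emph{fixed} time from product measure, where dependence is essentially of finite range.

\subsubsection{Divide and colour models}
One can sample $\mu_\alpha$ by partitioning $V$ using coalescing random walks and colouring the classes independently. So $\mu_\alpha$ is a generalised divide and colour model \cite{st19}. B\'alint, Camia and Meester \cite{bcm09} proved that the threshold is $1/2$ on the triangular lattice when the classes are subcritical Bernoulli clusters. That proof uses the exponential tail of the class size, whereas the classes of $\mu_\alpha$ are infinite.

\subsubsection{Methods}
Our plan in the plane follows the one used for Gaussian fields by Muirhead and Vanneuville \cite{mv20}. One passes to a short-range model at the price of a small change of parameter, and then combines crossing estimates with the OSSS inequality \cite{osss05}. We take the crossing estimates from K\"ohler-Schindler and Tassion \cite{kst23}, and the exploration algorithm from Duminil-Copin, Raoufi and Tassion \cite{drt19}.

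The new ingredient is Theorem \ref{t:comp}. It supplies the short-range model, and it also converts a change of $\alpha$ into a \emph{local} perturbation. Under $\mu_\alpha$, raising $\alpha$ flips entire infinite classes, and it is unclear how to compare this with the influence of a single voter. Under $\nu_{r,\alpha}$ the comparison costs only a factor $1/\delta$, which is polynomial in $r$.

Corollary \ref{c:dec} is a sprinkled decoupling inequality of the kind known for random interlacements \cite{pt15} and Gaussian fields \cite{mui23}. In Section \ref{s:high} we feed it into the sprinkled form of Kesten's bootstrap \cite{kes82} used in those papers.

\begin{question}
For the planar power-law kernel with $\beta>1/2$, is the correlation length exponent equal to $2/(2-\beta)$?
\end{question}

\begin{question}
Does Theorem \ref{t:high} extend to $d=3$ and $\beta\in[3/2,2)$?
\end{question}

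\section{Proof of the comparison inequalities}\label{s:comp}

We first show that spatial averages concentrate under $\mu_\alpha$. We then describe the graphical representation of $\nu_{r,\alpha}$, and couple the two measures.

\subsection{Concentration of spatial averages}
Let $p_t$ be the transition kernel of the rate-one walk with steps $q$, and let $\Delta f=q*f-f$ be its generator. The lower bound in \eqref{e:q} gives $1-\widehat q(k)\ge c|k|^\beta$ on a fundamental domain of the dual lattice centred at the origin. By Fourier inversion,
\begin{equation}\label{e:heat}
\|p_t\|_\infty\le Ct^{-d/\beta},\qquad t>0.
\end{equation}
For summable $f:V\to\R$ write $\langle f,\xi\rangle=\sum_xf(x)\xi(x)$.

\begin{lemma}\label{l:conc}
Let $r\ge1$, let $w$ be as in \eqref{e:split}, and set $m_x(\xi)=\sum_yw(y-x)\xi(y)$. Then for all $x\in V$, $\alpha\in[0,1]$ and $\eps>0$,
\[\mu_\alpha\big[|m_x-\alpha|\ge\eps\big]\le2\exp\Big(-\frac{c\,\eps^2r^{d-\beta}}{\alpha+\eps}\Big).\]
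\end{lemma}

\begin{proof}
Let $g=w(\cdot-x)$. By \eqref{e:param} and \eqref{e:heat}, the function $h(t)=C\min\{r^{-d},t^{-d/\beta}\}$ satisfies $\|p_s*g\|_\infty\le h(t)$ for all $s\ge t/2$, provided $C$ is large. Since $\beta<d$, both $\sup h$ and $\int_0^\infty h$ are at most $Cr^{\beta-d}$.

Fix $\lambda\ne0$ with $|\lambda|\le c_1r^{d-\beta}$. Let $\sigma$ be its sign, and set $H=2|\lambda|h$. If $c_1$ is small enough then $H\le1/2$ and $\int_0^\infty H\le1/4$. Define
\[f_t=\lambda_t\,p_{\tau_t}*g,\qquad \lambda_t=\lambda\exp\Big(2\sigma\int_0^tH\Big),\qquad \tau_t=t+\sigma\int_0^tH.\]
Since $|\lambda_t|\le2|\lambda|$ and $\tau_t\ge t/2$, we have $\|f_t\|_\infty\le H(t)$. Also $\sigma f_t=|f_t|$, so
\begin{equation}\label{e:super}
\partial_tf_t=\Delta f_t+H(t)\big(|f_t|+q*|f_t|\big)\ge\Delta f_t+f_t^2+q*f_t^2.
\end{equation}

Let $\mathcal L$ be the generator of the voter model. We use the bounds $e^z-1\le z+z^2$ for $|z|\le1$ and $(\xi(y)-\xi(u))^2\le\xi(u)+\xi(y)$, together with the symmetry of $q$. For summable $f$ with $\|f\|_\infty\le1$ they give
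\[e^{-\langle f,\xi\rangle}\mathcal Le^{\langle f,\xi\rangle}=\sum_{u,y}q(y-u)\big(e^{f(u)(\xi(y)-\xi(u))}-1\big)\le\langle\Delta f+f^2+q*f^2,\xi\rangle.\]
Now start the voter model $(\xi_s)_{s\ge0}$ from i.i.d.\ Bernoulli($\alpha$) opinions. By \eqref{e:super}, the map $s\mapsto\E[\exp\langle f_{t-s},\xi_s\rangle]$ is non-increasing on $[0,t]$. Therefore
\[\E\big[e^{\lambda m_x(\xi_t)}\big]\le\prod_u\big(1+\alpha(e^{f_t(u)}-1)\big)\le\exp\big(\alpha\lambda_t+\alpha H(t)|\lambda_t|\big).\]
As $t\to\infty$ we have $H(t)\to0$ and $\lambda_t\to\lambda_\infty\le\lambda+C_1\lambda^2r^{\beta-d}$. Since $m_x$ is continuous on $\{0,1\}^V$, it follows that
\[\int e^{\lambda(m_x-\alpha)}\,d\mu_\alpha\le\exp\big(C_1\alpha\lambda^2r^{\beta-d}\big).\]
The lemma follows from Markov's inequality with $\lambda=\pm c_2r^{d-\beta}\eps/(\alpha+\eps)$, where $c_2=\min\{c_1,1/(2C_1)\}$.
\end{proof}

\subsection{Graphical representation}\label{s:graph}
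On the time axis $\R$, consider independent Poisson processes of \emph{arrows} from $x$ to $y$, with rate $\qs(y-x)$, and of \emph{marks} at $x$, with rate $\delta$. The \emph{lineage} of $z\in V$ starts from $z$ at time $0$ and runs backwards in time. It follows every arrow leaving its current position, and it stops at the first mark it meets, which we call the \emph{root} of $z$. The voters with a common root form a \emph{class}.

Give the marks independent Bernoulli($\alpha$) opinions, and let $\zeta(z)$ be the opinion of the root of $z$. Then $\zeta$ has law $\nu_{r,\alpha}$. This shows that $\nu_{r,\alpha}$ is stochastically increasing in $\alpha$, that it has the translation and lattice symmetries of $q$, and that $1-\zeta$ has law $\nu_{r,1-\alpha}$. It is also positively associated by \cite[Theorem II.2.14]{lig85}, being the limit of an attractive spin system started from a deterministic configuration.

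Set
\[b=3+(d+2)/\theta\qquad\text{and}\qquad R=\lceil r^b\rceil,\]
and call $z$ \emph{confined} if its lineage stays in $B(z,R)$. By \eqref{e:param}, a lineage must follow at least $cr^3$ arrows to leave this box. Each point that it meets is a mark with probability $\delta\ge cr^{-2}$, independently of the previous ones. So
\begin{equation}\label{e:conf}
\P[z\text{ is not confined}]\le Ce^{-cr}.
\end{equation}
The field $\widetilde\zeta(z)=\zeta(z)\id_{\{z\text{ is confined}\}}$ satisfies $\widetilde\zeta\le\zeta$. Its value at $z$ depends only on the marks at, and arrows out of, the voters in $B(z,R)$. Hence its restrictions to sets at mutual $\ell^\infty$-distance greater than $2R$ are independent.

\subsection{Proof of Theorem \ref{t:comp} and Corollary \ref{c:dec}}

\begin{proof}[Proof of Theorem \ref{t:comp}]
Attach to each mark $(x,s)$ an independent \emph{target} $Y$ with law $w(\cdot-x)$, and let $x$ copy $Y$ at time $s$. By \eqref{e:split}, the arrows and the marks with their targets form the usual graphical representation of the voter model with kernel $q$. By Kolmogorov's extension theorem there is a process $(\xi_s)_{s\in\R}$ driven by this representation with the following properties: each $\xi_s$ has law $\mu_\alpha$, and the whole history up to time $s$ is independent of the representation after time $s$.

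Let $\mathcal G$ be the $\sigma$-algebra generated by the arrows and the marks, without the targets. List the distinct roots of the voters in $I$ as $(x_i,s_i)$, $1\le i\le n$, with $s_1<\dots<s_n$. This list is $\mathcal G$-measurable. Let $Y_i$ be the target of the $i$-th root, and set
\[Z_i=\xi_{s_i-}(Y_i),\qquad M_i=m_{x_i}(\xi_{s_i-}).\]
Then $\xi_0(z)=Z_{i(z)}$ for $z\in I$, where $i(z)$ is the index of the root of $z$.

Given $\mathcal G$ and the history strictly before $s_i$, the target $Y_i$ still has law $w(\cdot-x_i)$, so $Z_i$ is Bernoulli($M_i$). Take further independent uniform variables $W_i$ on $[0,1]$, and define
\[U_i=\begin{cases}M_iW_i&\text{if }Z_i=1,\\ M_i+(1-M_i)W_i&\text{if }Z_i=0.\end{cases}\]
Then $U_i$ is uniform on $[0,1]$ given $\mathcal G$ and $U_1,\dots,U_{i-1}$. So, given $\mathcal G$, the $U_i$ are i.i.d.\ uniform, and the configurations
\[\zeta^\pm(z)=\id_{\{U_{i(z)}\le\alpha\pm\eps\}},\qquad z\in I,\]
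have the laws of $\nu_{r,\alpha\pm\eps}$ restricted to $I$. Moreover $Z_i=\id_{\{U_i\le M_i\}}$ almost surely. Hence $\zeta^-\le\xi_0\le\zeta^+$ on $I$ unless $|M_{i(z)}-\alpha|\ge\eps$ for some $z\in I$.

Fix $z\in I$. Whether a mark placed at $(x,s)$ is the root of $z$ depends only on the representation during $(s,0]$. This is independent of $\xi_{s-}$, which has law $\mu_\alpha$. So by the Mecke formula for the Poisson process of marks, and translation invariance,
\[\P\big[|M_{i(z)}-\alpha|\ge\eps\big]=\mu_\alpha\big[|m_z-\alpha|\ge\eps\big].\]
Lemma \ref{l:conc} and a union bound over $z\in I$ complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dec}]
We may assume that $D\ge5$, that the $A_i$ are non-empty, and that $\alpha+\eps\le1$. Take $r=(D/5)^{1/b}$, so that $2R<D$, and write $\nu=\nu_{r,\alpha+\eps/2}$. By \eqref{e:conf} and the finite-range dependence of $\widetilde\zeta$,
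\[\nu[A_1\cap A_2]\le\nu[A_1]\,\nu[A_2]+C|I_1\cup I_2|e^{-cr}.\]
Theorem \ref{t:comp} bounds $\mu_\alpha[A_1\cap A_2]$ by $\nu[A_1\cap A_2]$, and $\nu[A_i]$ by $\mu_{\alpha+\eps}[A_i]$. In each case the error is at most $2|I_1\cup I_2|\exp(-c\eps^2r^{d-\beta})$. The claim follows with $\chi=\min\{1,d-\beta\}/b$.
\end{proof}

\section{Application to the planar model}\label{s:plane}

In this section $d=2$ and $q$ is as in Theorem \ref{t:plane}. We prove a sharp threshold for $\nu_{r,\alpha}$ with constants polynomial in $r$, and transfer it to $\mu_\alpha$ by taking $r$ to be a small power of $L$.

\subsection{Crossing estimates}
As usual, a dual edge is open if the edge it crosses is closed. Translation by $(\frac12,\frac12)\in\Lambda$ preserves $V$ and maps $\Z^2$ to its dual lattice. So under $\mu_\alpha$ the dual configuration is a translate of a configuration with law $\mu_{1-\alpha}$, and similarly for $\nu_{r,\alpha}$. In particular $\mu_{1/2}$ and $\nu_{r,1/2}$ are self-dual.

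Let $\mathcal C(m,n)$ be the event that $[-m,m]\times[-n,n]$ is crossed from left to right by an open path.

\begin{theorem}[{\cite[Theorem 1]{kst23}}]\label{t:rsw}
For every $\rho\ge1$ there is an increasing homeomorphism $\psi_\rho$ of $[0,1]$ with the following property. For every positively associated bond percolation measure $P$ on $\Z^2$ that is invariant under the symmetries of $\Z^2$, and every $n\ge1$,
\[P[\mathcal C(\rho n,n)]\ge\psi_\rho\big(P[\mathcal C(n,\rho n)]\big).\]
\end{theorem}

Let $P$ be $\mu_{1/2}$ or $\nu_{r,1/2}$. By self-duality, $[-n,n]\times[-n,n-1]$ is crossed from left to right with probability $1/2$, so $P[\mathcal C(n,3n)]\ge1/2$. By Theorem \ref{t:rsw} and positive association, an open circuit in $B(3n)$ surrounds $(-n,n)^2$ with probability at least $c_*=\psi_3(1/2)^4$. Applying this to the dual configuration at scale $n+1$ gives
\begin{equation}\label{e:ann}
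P[B(n)\conn\partial B(4n)]\le1-c_*,\qquad n\ge4.
\end{equation}
Note that $c_*$ is universal, and in particular does not depend on $r$.

Fix a universal $\kappa\in(0,1/2]$ with $1-c_*\le8^{-\kappa}$. For the rest of this section set
\begin{equation}\label{e:scales}
\gamma=\frac{\kappa}{4b},\qquad r=L^\gamma,\qquad\text{so that}\qquad R=\lceil L^{\kappa/4}\rceil.
\end{equation}

\begin{lemma}\label{l:arm}
For $L$ large enough and $2R<n\le3L$,
\[\nu_{r,1/2}[B(2R)\conn\partial B(n)]\le C(R/n)^\kappa.\]
\end{lemma}

\begin{proof}
We may assume $n\ge32R$. Let $n_j=8^jR$ and $J=\lfloor\log_8(n/(4R))\rfloor$. A path from $B(2R)$ to $\partial B(n)$ crosses each annulus $B(4n_j)\setminus B(n_j)$, $1\le j\le J$. These annuli are at mutual distance greater than $2R$, so their crossing events for $\widetilde\zeta$ are independent. Each has probability at most $1-c_*$, by \eqref{e:ann} and $\widetilde\zeta\le\zeta$.

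By \eqref{e:conf}, $\widetilde\zeta=\zeta$ on $B(3L)$ except with probability $CL^2e^{-cr}$. So the probability in question is at most
\[8^{-\kappa J}+CL^2e^{-cL^\gamma}\le(32R/n)^\kappa+CL^2e^{-cL^\gamma}.\]
For large $L$ the last term is less than $(3L)^{-\kappa}\le(R/n)^\kappa$.
\end{proof}

\subsection{A sharp threshold for the noisy model}
We recall the OSSS inequality \cite{osss05}. Let $F$ be a $\{0,1\}$-valued function of finitely many independent variables $\omega_i$, each taking finitely many values. Consider a randomised algorithm that determines $F$ by reading these variables one at a time. Then
\begin{equation}\label{e:osss}
\Var[F]\le\sum_i\P[\omega_i\text{ is read}]\,\Inf_i,
\end{equation}
where $\Inf_i$ is the probability that $F$ changes when $\omega_i$ is resampled.

\begin{proposition}\label{p:sharp}
For $L$ large enough and all $\eps\in(0,1/2)$,
\[\nu_{r,1/2-\eps}[0\conn\partial B(L)]\le\exp\big(-c\,\eps L^{\kappa/2}\big).\]
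\end{proposition}

\begin{proof}
We discretise time, bound the influences and the probability of being read, and integrate the resulting differential inequality.

\smallskip\noindent\textbf{Step 1: Discretisation.}
Fix an integer $N\ge2$. For $x\in V$ and $0\le n<N^2$, let $\omega_{x,n}$ be independent instructions, equal to
\begin{itemize}
\item `jump to $y$' with probability $\qs(y-x)/N$;
\item `open' with probability $\alpha\delta/N$, and `closed' with probability $(1-\alpha)\delta/N$;
\item `stay' with the remaining probability $1-1/N$.
\end{itemize}
In the last layer, let $\omega_{x,N^2}$ be `open' with probability $\alpha$ and `closed' otherwise. The lineage of an edge $z$ starts at $(z,0)$ and moves on by one layer at each step, obeying the instructions. It stops when it reads `open' or `closed', and this is the state of $z$. Confinement is defined as before.

Write $P_{N,\alpha}$ for the law of this model, which is stochastically increasing in $\alpha$. The lineages of a fixed finite set of edges form a finite system of coalescing walks, with bounded jump rates and a positive killing rate. So, as $N\to\infty$, the states and confinement indicators of these edges converge jointly in law to those of Section \ref{s:graph}.

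Let $F$ be the indicator of $\{0\conn\partial B(L)\}$, and let $\pi_N(\alpha)$ be its expectation. Since $\qs$ has finite range, $F$ depends on finitely many instructions. By positive association, the four edges at the origin are closed with $\nu_{r,1/2}$-probability at least $1/16$. Hence for $N$ large,
\begin{equation}\label{e:var}
\Var[F]\ge\pi_N(\alpha)/32\qquad\text{for all }\alpha\le1/2.
\end{equation}

\smallskip\noindent\textbf{Step 2: Influences.}
Call $(x,n)$ \emph{pivotal} if $F$ takes different values when $\omega_{x,n}$ is set to `open' and to `closed'. This event does not depend on $\omega_{x,n}$. Let $\rho_{x,n}$ be its probability.

The set of edges whose lineage reaches $(x,n)$ does not depend on $\omega_{x,n}$. Changing this instruction affects only these edges, and they always share a common state. So resampling $\omega_{x,n}$ can change $F$ only if $(x,n)$ is pivotal. For $n<N^2$ it is also necessary that the old or the new instruction differs from `stay'. Thus $\Inf_{x,n}\le2\rho_{x,n}/N$ for $n<N^2$, and $\Inf_{x,N^2}\le\rho_{x,N^2}$. On the other hand, Russo's formula reads
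\[\pi_N'(\alpha)=\frac\delta N\sum_x\sum_{n<N^2}\rho_{x,n}+\sum_x\rho_{x,N^2}.\]
We conclude that
\begin{equation}\label{e:inf}
\sum_{x,n}\Inf_{x,n}\le\frac2\delta\,\pi_N'(\alpha).
\end{equation}

\smallskip\noindent\textbf{Step 3: The algorithm.}
Choose $k$ uniformly in $\{1,\dots,L\}$. Query, one at a time, every edge in $B(L)$ that has an endpoint on $\partial B(k)$ or already known to be connected to $\partial B(k)$. An edge is queried by reading the instructions along its lineage. This determines $F$, because every path from $0$ to $\partial B(L)$ meets $\partial B(k)$.

Fix $(x,n)$, and let $v\in\Z^2$ be an endpoint of the edge $x$. Suppose that all edges in $B(L)$ are confined and that $\omega_{x,n}$ is read. Then some queried edge lies in $B(x,R)$. Hence $\|v\|_\infty\le L+2R$, and $B(v,2R)$ is connected to $\partial B(k)$. Setting $j=|k-\|v\|_\infty|\le3L$, either $j\le2R$ or $B(v,2R)\conn\partial B(v,j)$.

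Each value of $j$ arises from at most two values of $k$. By monotonicity and translation invariance, for $\alpha\le1/2$ the probability that $\omega_{x,n}$ is read is therefore at most
\[P_{N,1/2}[\text{some edge in $B(L)$ is not confined}]+\frac2L\Big(2R+1+\sum_{2R<j\le3L}P_{N,1/2}[B(2R)\conn\partial B(j)]\Big).\]
This bound does not depend on $(x,n)$ or $\alpha$, and it converges as $N\to\infty$. By \eqref{e:conf}, Lemma \ref{l:arm} and $\kappa\le1/2$, it is at most $C(R/L)^\kappa$ for $L$ large and $N\ge N_0(L)$.

\smallskip\noindent\textbf{Step 4: Integration.}
Inserting this bound, \eqref{e:var} and \eqref{e:inf} into \eqref{e:osss} gives
\[\pi_N'(\alpha)\ge c\,\delta\,(L/R)^\kappa\,\pi_N(\alpha),\qquad 0<\alpha\le1/2.\]
By \eqref{e:param}, \eqref{e:scales} and $b\ge3$, we have $\delta\ge cL^{-2\gamma}\ge cL^{-\kappa/6}$. Also $(L/R)^\kappa\ge cL^{7\kappa/8}$. So $(\log\pi_N)'\ge cL^{\kappa/2}$ on $(0,1/2]$. Integrate over $[1/2-\eps,1/2]$ and let $N\to\infty$.
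\end{proof}

\subsection{Proof of Theorem \ref{t:plane}}
Let $\alpha<1/2$ and $\eps=(1/2-\alpha)/2$. For $L$ large, Theorem \ref{t:comp} and Proposition \ref{p:sharp} give
\[\mu_\alpha[0\conn\partial B(L)]\le\exp\big(-c\,\eps L^{\kappa/2}\big)+CL^2\exp\big(-c\,\eps^2L^{\gamma(2-\beta)}\big).\]
Since $\gamma(2-\beta)\le\kappa/2$, this proves \eqref{e:plane}; bounded values of $L$ are covered by increasing $C$. Note that $\gamma=\kappa/(12+16/\theta)$ depends only on $\theta$.

Next let $\alpha=1/2$. By ergodicity an infinite cluster exists with probability $0$ or $1$. In the second case the probability that $B(n)$ meets an infinite cluster would tend to one, contradicting \eqref{e:ann}. By monotonicity there is no infinite cluster for any $\alpha\le1/2$.

Finally let $\alpha>1/2$, so that \eqref{e:plane} applies to the dual configuration with density $1-\alpha$. If $B(n)$ meets no infinite open cluster, then it is surrounded by an open dual circuit. This circuit crosses the positive horizontal axis at $k+\frac12$ for some $k\ge n$, and from there it reaches distance at least $k$. The probability of this is at most
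\[\sum_{k\ge n}Ck^2\exp\big(-c(\alpha-\tfrac12)^2k^{\gamma(2-\beta)}\big),\]
which tends to zero as $n\to\infty$. So an infinite open cluster exists almost surely. All dual clusters are finite, so every box is surrounded by an open circuit, and the infinite cluster is unique. \qed

\section{Application in higher dimensions}\label{s:high}

In this section $d\ge3$ and $\beta<\min\{2,d/2\}$. Let $E_L(x)$ be the event that an open $*$-path in $B(x,2L)$ joins $B(x,L)$ to $\partial B(x,2L)$, and let $E_L=E_L(0)$.

We first explain the role of the condition $\beta<d/2$. Theorem \ref{t:comp} is effective down to densities $\alpha\approx r^{\beta-d}$, and the classes of the noisy model contain at most about $r^\beta$ sites. At such a density, an open class touches about $r^{2\beta-d}$ other open classes. When $\beta<d/2$ this number is small, so chains of open classes are short.

\subsection{The initial estimate}

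\begin{lemma}\label{l:size}
For every $z\in V$ and $S\ge1$, the class of $z$ has at least $S$ sites with probability at most $4e^{-\delta S/8}$.
\end{lemma}

\begin{proof}
Let $n_t$ be the number of sites whose lineage, traced back from time $t\ge0$, reaches the origin at time $0$ without meeting a mark. Then $n_0=1$. Since $\qs$ is symmetric, $n_t$ increases by one at some rate $a_t\le n_t$, and decreases by one at rate $a_t+\delta n_t$.

Let $\lambda=\delta/4\le1/4$. The drift of $e^{\lambda n_t}$ is
\[e^{\lambda n_t}\big(a_t(e^\lambda+e^{-\lambda}-2)-\delta n_t(1-e^{-\lambda})\big)\le-\frac\delta2\,\lambda n_te^{\lambda n_t}\le-\frac\delta2\,(e^{\lambda n_t}-1).\]
So $e^{\delta t/2}(e^{\lambda n_t}-1)$ is a non-negative local supermartingale, and $\E[e^{\lambda n_t}-1]\le2\lambda e^{-\delta t/2}$.

By the Mecke formula and translation invariance, the probability in the statement equals $\delta\int_0^\infty\E[n_t\id_{\{n_t\ge S\}}]\,dt$. Since $u/(e^u-1)$ is decreasing and bounded by $e^{-u/2}$, this is at most
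\[\frac{S}{e^{\lambda S}-1}\int_0^\infty2\lambda\delta e^{-\delta t/2}\,dt=\frac{4\lambda S}{e^{\lambda S}-1}\le4e^{-\lambda S/2}.\qedhere\]
\end{proof}

\begin{proposition}\label{p:seed}
For every sufficiently small $\rho>0$, we have $\mu_{L^{-\rho}}[E_L]\to0$ as $L\to\infty$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$ with $2\beta+2\eta<d$, and let $\rho\le(d-\beta-\eta)/(b+2)$. Put $\alpha=L^{-\rho}$ and define $r$ by $\alpha=r^{\beta-d+\eta}$. Then $r$ is a positive power of $L$, and $L\ge r^{b+2}$. Theorem \ref{t:comp} with $\eps=\alpha$ gives
\[\mu_\alpha[E_L]\le\nu_{r,2\alpha}[E_L]+CL^de^{-cr^\eta}.\]

Let $S=r^{\beta+\eta}$. Let $G$ be the event that every site of $B(2L)$ is confined and lies in a class of at most $S$ sites. By \eqref{e:param}, \eqref{e:conf} and Lemma \ref{l:size}, $\P[G^c]\le CL^de^{-cr^\eta}$.

Condition on arrows and marks for which $G$ holds. Form a graph whose vertices are the non-empty intersections of classes with $B(2L)$, two of them being adjacent if they contain sites at $\ell^\infty$-distance one. This graph has at most $CL^d$ vertices and degrees at most $3^dS$. Its vertices are open independently with probability $2\alpha$, and each has $\ell^\infty$-diameter at most $2R$.

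On $E_L$ the graph contains a self-avoiding path of at least $L/(2R+1)$ open vertices, and $L/(2R+1)\ge r$ for $L$ large. The conditional probability of such a path is at most
\[CL^d(3^dS\cdot2\alpha)^{\lfloor r\rfloor-1}=CL^d\big(2\cdot3^dr^{2\beta+2\eta-d}\big)^{\lfloor r\rfloor-1}.\]
All three error terms tend to zero as $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{t:high}}
Cover each of $\partial B(8L)$ and $\partial B(16L)$ by a bounded number of boxes $B(x,L)$ centred on it. A path realising $E_{8L}$ meets a box from each family. It therefore realises $E_L(x)\cap E_L(y)$ for a pair such that $B(x,2L)$ and $B(y,2L)$ are at distance at least $4L$. By Corollary \ref{c:dec} there is a $K=K(d)\ge1$ such that
\begin{equation}\label{e:boot}
\mu_\alpha[E_{8L}]\le K\mu_{\alpha+\eps}[E_L]^2+CL^de^{-c\eps^2L^\chi}.
\end{equation}

Fix $\rho\le\chi/4$ to which Proposition \ref{p:seed} applies. For a large integer $L_0$ define
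\[L_k=8^kL_0,\qquad\alpha_0=L_0^{-\rho},\qquad\alpha_{k+1}=\alpha_k-\tfrac12(1-8^{-\rho})L_k^{-\rho}.\]
Then $\alpha_k\ge\alpha_0/2$ for all $k$. If $L_0$ is large, \eqref{e:boot} shows that $u_k=\mu_{\alpha_k}[E_{L_k}]$ satisfies
\[u_{k+1}\le Ku_k^2+\exp\big(-L_k^{\chi/3}\big),\qquad k\ge0.\]
Enlarge $L_0$ so that $L_0^{\chi/3}\ge2+\log(8K)$ and, using Proposition \ref{p:seed}, so that $u_0\le(4eK)^{-1}$. Let $\lambda=\min\{2,8^{\chi/3}\}>1$. We claim that $u_k\le(4K)^{-1}e^{-\lambda^k}$ for all $k$. This holds for $k=0$, and if it holds for $k$ then
\[u_{k+1}\le\frac{e^{-2\lambda^k}}{16K}+\exp\big(-L_0^{\chi/3}\lambda^k\big)\le\frac{e^{-\lambda^{k+1}}}{4K}.\]

An open $*$-path from $0$ to $\partial B(L)$ realises $E_{L_k}$ whenever $2L_k\le L$. By monotonicity, the stretched-exponential bound in the theorem holds for all $\alpha\le\alpha_0/2$. In particular $\alpha_c>0$.

It remains to show $\alpha_c<1$. Let $\alpha=1-\alpha_0/2$, so that the bound just proved applies to closed $*$-paths. Work in the plane $\Z^2\times\{0\}^{d-2}$. If the square $[-n,n]^2$ meets no infinite open cluster of this plane, then the square $[-n+1,n-1]^2$ is surrounded by a closed $*$-circuit. This circuit contains a point $(k,0)$ with $k\ge n$, and from there it reaches distance at least $k$. The probability of this is at most $\sum_{k\ge n}Ce^{-ck^c}$, which is less than one for $n$ large. Hence $\alpha_c\le1-\alpha_0/2$. \qed

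\end{document}
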